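\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\TPsup}{\overline{\TP}}
\newcommand{\TPinf}{\underline{\TP}}
\newcommand{\MPsup}{\overline{\MP}}
\newcommand{\MPinf}{\underline{\MP}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\last}{\mathsf{to}}
\newcommand{\PiTwo}{\mathbf{\Pi}^0_2}

\title{Counting Steps in Quantitative Games: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bose, Ibsen-Jensen, Purser, Totzke and Vandenhove determined how far a step counter helps in mean-payoff and total-payoff games on infinite, finitely branching graphs.
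We give short, self-contained proofs of their three main theorems in full generality.

Both upper bounds follow by fixing one winning strategy and imitating its worst histories, keeping one or two of them for each vertex and step.
The lower bound follows from the pigeonhole principle, in place of Ramsey's theorem.
The method also settles a case they left open: a step counter and one bit suffice to make the $\limsup$ of the total payoff strictly positive, for arbitrary rational weights.
\end{abstract}

\section{Introduction}

In a game on a graph, two players move a token along coloured edges forever, and Player~1 wins if the sequence of colours lies in a given objective.
If she can win, one would like to know how little of the past she has to remember.

\paragraph{Strategy complexity.}
On finite graphs, mean-payoff and total-payoff games need no memory~\cite{EM79,GZ04}.
On infinite graphs, even finite memory may be too weak.
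A modest form of infinite memory is a \emph{step counter}, which tells the player how many moves have been made and nothing else.

\paragraph{Quantitative objectives.}
Bose, Ibsen-Jensen, Purser, Totzke and Vandenhove~\cite{BIPTV} studied step counters for the mean-payoff and total-payoff objectives on the second level of the Borel hierarchy.
Their three main theorems, all for finitely branching arenas, are the first three rows of Table~\ref{tab:results}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{5.2cm}|l|l|l}
Objective & Result & In~\cite{BIPTV} & Here\\ \hline\hline
$\TPinf_{\ge0}$, $\TPinf_{>0}$ & SC + FM insufficient & Thm.~10 & Thm.~\ref{thm:lower}\\ \hline
Prefix-independent countable intersections of open step-monotonic sets, such as $\MPsup_{\ge0}$ and $\TPsup_{=+\infty}$
 & SC uniformly sufficient & Thm.~16 & Thm.~\ref{thm:sc}\\ \hline
$\TPsup_{\ge0}$ & SC + 1 bit sufficient & Thm.~20 & Thm.~\ref{thm:bit}\\ \hline
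$\TPsup_{>0}$ over $\Q$ & SC + 1 bit sufficient & open & Thm.~\ref{thm:strict}
\end{tabular}
\caption{Results over finitely branching arenas (SC: step counter, FM: finite memory).}
\label{tab:results}
\end{table}

\paragraph{Our contributions.}
We reprove all three theorems. The only tools are K\H{o}nig's lemma and, for uniformity, a well-ordering of the vertices.
\begin{itemize}
\item The lower bound in~\cite{BIPTV} uses an infinite family of delay gadgets and the infinite Ramsey theorem.
Our arena consists of four rays, and the proof is a pigeonhole argument.
\item The step-counter theorem is proved in~\cite{BIPTV} by repeatedly freezing some moves, showing that the resulting game is still won, and choosing a new winning strategy.
We use one winning strategy throughout.
\item The largest saving is for the one-bit theorem.
The proof in~\cite{BIPTV} adds to the same induction a winning region of vertex--payoff pairs, a memoryless strategy that stays in this region, and a lemma combining that strategy with a winning one.
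We need none of these.
Our strategy imitates a history of least payoff among those with the current vertex, step and bit, and it is verified by a single inequality.
\end{itemize}
That inequality also yields the last row of the table, for which we know of no earlier proof.
This extra result alone relies on a theorem from the literature, due to Gr\"adel and Walukiewicz~\cite{GW06}.

\paragraph{Earlier ideas.}
Copying the move made at a least node of a strategy tree is a classical technique (see~\cite{GW06}), and it is applied to step counters in~\cite[Lemmas~14 and~22]{BIPTV}.
Colcombet, Fijalkow and Horn~\cite{CFH24} use memory states as pointers to minimal residuals in safety games; our Lemma~\ref{lem:shadow} is a variant of that device.
Dividing time into blocks, with a bit for progress in the current block, appears in~\cite{KMST19} and in~\cite{BIPTV}.
Boja\'nczyk, Casares, Manthe and Parys~\cite[Proposition~24]{BCMP26} use a similar bit, together with K\H{o}nig's lemma, for a class of Borel games on tree-like arenas.
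Our lower bound keeps the plan of~\cite{BIPTV}: Player~2 names a number, Player~1 must postpone her exit about that many times, and Player~2 controls the time between her decisions.

\paragraph{Structure.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:lower} proves the lower bound.
Section~\ref{sec:open} contains the two lemmas behind the upper bounds, which are proved in Sections~\ref{sec:pi} and~\ref{sec:tp}.

\section{Preliminaries}\label{sec:prelim}

Our definitions agree with those of~\cite{BIPTV}.

\paragraph{Games.}
An \emph{arena} over a set $C$ of colours has vertices $V=V_1\uplus V_2$ and edges $E\subseteq V\times C\times V$.
Player~$i$ chooses the next edge at the vertices of $V_i$.
All our arenas are \emph{finitely branching}: each vertex has a finite, nonzero number of outgoing edges.
The set $V$ may have any cardinality.

A \emph{history} is a finite path, possibly empty, and a \emph{play} is an infinite path.
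A history $h$ has length $|h|$, last vertex $\last(h)$ and colour word $\col(h)$.
Every history counts as a prefix of itself.
An \emph{objective} is a set $O\subseteq C^\omega$.
It is \emph{prefix-independent} if $uw\in O\iff w\in O$ for all $u\in C^*$ and $w\in C^\omega$.

\paragraph{Strategies.}
A \emph{strategy} $\tau$ of Player~1 maps each history ending in $V_1$ to an edge that extends it.
Once an initial vertex $v_0$ is fixed, a \emph{$\tau$-history} or \emph{$\tau$-play} is one that starts in $v_0$ and follows $\tau$.
There are finitely many histories of each length from $v_0$.
The strategy \emph{wins from $v_0$} if the colour word of every $\tau$-play is in $O$.

A \emph{step-counter strategy with $K$ states} has a memory $(n,b)\in\N\times\{0,\dots,K-1\}$, initially $(0,0)$.
Its move depends only on the current vertex and memory.
When an edge $e$ is taken, the memory becomes $(n+1,b')$, where the \emph{state} $b'$ depends only on $n$, $b$ and $e$.
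For $K=1$ this is a \emph{step-counter strategy}, and for $K=2$ a \emph{step-counter + 1-bit strategy}.

A class of strategies \emph{suffices} if, whenever Player~1 can win from a vertex, she can do so with a strategy in the class.
It suffices \emph{uniformly} if, in each arena, one strategy in the class wins from all such vertices.

\paragraph{Quantitative objectives.}
Let $C\subseteq\Q$.
For a finite word or history, $\TP$ is the sum of its weights and $\MP$ is their average.
For an infinite word $w$ with prefixes $w_{\le j}$, put $\TPsup(w)=\limsup_j\TP(w_{\le j})$ and $\TPinf(w)=\liminf_j\TP(w_{\le j})$, and likewise for $\MP$.
A subscript turns a payoff into an objective; for example, $\TPsup_{\ge0}=\{w\mid\TPsup(w)\ge0\}$.

\paragraph{Topology of objectives.}
A finite word $u$ \emph{already satisfies} $O$ if $uC^\omega\subseteq O$.
The objective is \emph{open} if each of its words has a prefix that already satisfies it.
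The class $\PiTwo$ consists of the countable intersections of open objectives.

\section{The lower bound}\label{sec:lower}

In the arena below, Player~2 first chooses a debt.
Player~1 can repay one unit each time he challenges her, but each challenge sends the total payoff below zero.
So she must eventually exit, and she must not exit while in debt.

\begin{definition}
The arena $\mathcal{B}$ has vertices $s_n,p_n,t_n,r_n$ at each \emph{level} $n\in\N$, and initial vertex $s_0$.
Player~1 controls the vertices $t_n$ and Player~2 the others.
The edges are
\[
\begin{array}{l@{\qquad\qquad}l@{\qquad\qquad}l}
s_n\xrightarrow{\;0\;}s_{n+1}, & s_n\xrightarrow{\;0\;}p_{n+1}, & r_n\xrightarrow{\;0\;}r_{n+1},\\[4pt]
p_n\xrightarrow{\;1\;}p_{n+1}\ \ (\emph{wait}), & p_n\xrightarrow{\;-2n\;}t_{n+1}\ \ (\emph{challenge}), & \\[4pt]
t_n\xrightarrow{\;2n+1\;}p_{n+1}\ \ (\emph{repay}), & t_n\xrightarrow{\;n-1\;}r_{n+1}\ \ (\emph{exit}), &
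\end{array}
\]
except that the two edges leaving $s_0$ have weight $1$.
The \emph{debt} of a history $h$ from $s_0$ to $p_n$ is $n-\TP(h)$.
\end{definition}

The weights give three facts.
\begin{enumerate}
\item[(i)] Arriving at $p_n$ from $s_{n-1}$ gives debt $n-1$, and waiting preserves the debt.
A challenge followed by a repayment adds $3$ to the payoff and $2$ to the level, so it lowers the debt by $1$.
\item[(ii)] A challenge at $p_n$ with debt $d$, followed by an exit, fixes the total payoff at $(n-d)-2n+n=-d$.
\item[(iii)] Just after a challenge, the total payoff is at most $-1$.
Indeed, it is an integer, and by (i) the payoff at $p_n$ is at most $1+\frac32(n-1)<2n$.
\end{enumerate}

\begin{lemma}\label{lem:lower}
From $s_0$ in $\mathcal{B}$, Player~1 can ensure $\TPinf\ge1$, but no step-counter strategy with finitely many states ensures $\TPinf\ge0$.
\end{lemma}

\begin{proof}
Let Player~1 repay until the debt is $-1$, and exit at the next challenge.
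If Player~2 stays on the vertices $s_n$, the payoff remains $1$.
If he eventually waits forever, it tends to $+\infty$.
Otherwise she exits, and the payoff is $1$ by (ii).

Now suppose that a step-counter strategy $\sigma$ with $K$ states ensures $\TPinf\ge0$.
Consider the $\sigma$-histories that end in some $p_n$.
Call two of them \emph{equivalent} if waiting extends them to a common vertex $p_n$ with the same memory.
Further waiting keeps the memories equal, so this is an equivalence relation.
It has at most $K$ classes: any $K+1$ histories can be extended by waiting to a common $p_n$, where two of them have the same state.

Call a history \emph{heavy} if the debts in its class are unbounded.
As there are finitely many classes, there is $D\ge0$ such that every history with debt above $D$ is heavy.
By (i), heavy histories exist.

Let $h$ be heavy, and take an equivalent history $h'$ with debt above $D+1$.
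Extend both by waiting until their vertices and memories agree, and then by a challenge.
The strategy $\sigma$ gives the same answer in both cases, and by (ii) applied to $h'$, that answer is to repay.
The two resulting histories are equivalent, and the one extending $h'$ has debt above $D$.
Hence $h$ has a heavy extension containing one more challenge.

Repeating this gives a $\sigma$-play with infinitely many challenges.
By (iii) it has $\TPinf\le-1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:lower}
Strategies with a step counter and finite memory do not suffice for $\TPinf_{\ge0}$ or for $\TPinf_{>0}$, even over acyclic, finitely branching arenas with weights in $\{-1,0,1\}$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:lower} gives everything except the bound on the weights.
An edge leaving level $n$ has weight at most $2n+1$ in absolute value.
Replace it by a path of $2n+1$ edges with the same total weight, all in $\{0,1\}$ or all in $\{0,-1\}$.
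The payoff is monotone along each new path, so $\TPinf$ is unchanged on every play.
All histories from $s_0$ to $p_n$ still have the same length, now $n^2$, so the proof of Lemma~\ref{lem:lower} still applies.
\end{proof}

\section{Open objectives and shadows}\label{sec:open}

Fix an arena, an initial vertex $v_0$ and a strategy $\tau$.
The first lemma turns ``eventually'' into a deadline.

\begin{lemma}\label{lem:deadline}
Let $P$ be a set of histories such that every $\tau$-play has a prefix in $P$.
Then for all large enough $N$, every $\tau$-history of length $N$ has a prefix in $P$.
\end{lemma}

\begin{proof}
The $\tau$-histories with no prefix in $P$ form a finitely branching tree with no infinite branch.
By K\H{o}nig's lemma, this tree is finite.
\end{proof}

The second lemma describes a player who pretends that the past was one of a few chosen $\tau$-histories.
Give each $\tau$-history $g$ a \emph{label} $b(g)\in\{0,\dots,K-1\}$, with label $0$ for the empty history.
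The \emph{type} of $g$ is $(\last(g),|g|,b(g))$.
For each type that occurs, choose one $\tau$-history of that type as its \emph{representative}.
Write $[g]$ for the representative of the type of $g$.

\begin{lemma}\label{lem:shadow}
For any labels and representatives, there is a step-counter strategy $\sigma$ with $K$ states such that, along every $\sigma$-play $e_1e_2\ldots$, the recursion
\[
g_0=\text{the empty history},\qquad g_n=[g_{n-1}e_n]\quad(n\ge1)
\]
is well defined, that is, each $g_{n-1}e_n$ is a $\tau$-history.
\end{lemma}

\begin{proof}
At vertex $v$ with memory $(n,b)$, let $g$ be the representative of type $(v,n,b)$.
If $v\in V_1$, play $\tau(g)$.
When an edge $e$ is taken and $ge$ is a $\tau$-history, move to memory $(n+1,b(ge))$.
Define $\sigma$ arbitrarily in all other cases.

By induction, after $n$ steps the vertex and memory form the type of the representative $g_n$.
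Indeed, this holds for $n=0$.
If it holds for $n$, then $e_{n+1}$ is either $\tau(g_n)$ or a move of Player~2 from $\last(g_n)$.
So $g_ne_{n+1}$ is a $\tau$-history, and the new vertex and memory form its type, which is also that of $g_{n+1}$.
\end{proof}

We call $g_n$ the \emph{shadow} of the real history $h_n=e_1\ldots e_n$.
The two have the same length and the same last vertex.
In each application we choose deadlines $0=n_0<n_1<\cdots$, and call $\{n_{k-1}+1,\dots,n_k\}$ \emph{block $k$}.

\section{Prefix-independent $\PiTwo$ objectives}\label{sec:pi}

For finite words $u,u'$, write $u\preceq_O u'$ if $uw\in O$ implies $u'w\in O$ for all $w\in C^\omega$.
This preorder is preserved when the same letter is appended to both words.
Following~\cite{BIPTV}, we call $O$ \emph{step-monotonic} if any two words of equal length are comparable.
In that case, every nonempty finite set of words of equal length has a least element.

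\begin{theorem}\label{thm:sc}
Let $O=\bigcap_{k\ge1}O_k$ be prefix-independent, with every $O_k$ open and step-monotonic.
Then step-counter strategies suffice uniformly for $O$ over finitely branching arenas.
\end{theorem}

\begin{proof}
Let $\tau$ win from $v_0$, and write $\preceq_k$ for $\preceq_{O_k}$.
In block $k$, we judge a history as though its past before the block had been the worst possible.

\emph{Deadlines.}
Given $n_{k-1}$, let $u_k$ be $\preceq_k$-least among the colour words of all histories of length $n_{k-1}$ from $v_0$.
For a history or play $x$ of length at least $n_{k-1}$, let $x^{(k)}$ be $\col(x)$ with its first $n_{k-1}$ letters replaced by $u_k$.
By prefix-independence, $\rho^{(k)}\in O\subseteq O_k$ for every $\tau$-play $\rho$.
As $O_k$ is open, Lemma~\ref{lem:deadline} gives $n_k>n_{k-1}$ such that $g^{(k)}$ already satisfies $O_k$ for every $\tau$-history $g$ of length $n_k$.

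\emph{The strategy.}
Take $K=1$.
For each type whose length lies in block $k$, choose a representative $g$ with $\preceq_k$-least $g^{(k)}$.
Let $\sigma$ be given by Lemma~\ref{lem:shadow}.
Along any $\sigma$-play,
\[
g_n^{(k)}\preceq_k\col(h_n)\qquad\text{for } n_{k-1}\le n\le n_k .
\]
For $n=n_{k-1}$, this holds by the choice of $u_k$.
For larger $n$, it follows by induction from
$g_n^{(k)}\preceq_k g_{n-1}^{(k)}\col(e_n)\preceq_k\col(h_{n-1})\col(e_n)$.
Taking $n=n_k$ shows that $\col(h_{n_k})$ already satisfies $O_k$.
This holds for all $k$, so $\sigma$ wins from $v_0$.

\emph{Uniformity.}
This step is the standard well-ordering argument (compare~\cite{CN06}).
Well-order the set $W$ of vertices from which Player~1 can win, and choose for each $x\in W$ a step-counter strategy $\sigma_x$ that wins from $x$.
Let $x(v,n)$ be the least $x\in W$, if there is one, such that some $\sigma_x$-history of length $n$ leads from $x$ to $v$.
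At vertex $v$ and step $n$, play as $\sigma_{x(v,n)}$ does, or arbitrarily if $x(v,n)$ is undefined.

Consider a resulting play, with vertices $v_0,v_1,\dots$ and $v_0\in W$.
We have $x(v_0,0)=v_0$.
A history witnessing $x(v_n,n)$ can be extended by the next edge of the play, so $x(v_{n+1},n+1)$ is defined and is at most $x(v_n,n)$.
The sequence is therefore eventually constant, say equal to $x$.
The play then shares a suffix with a $\sigma_x$-play from $x$, and is won by prefix-independence.
\end{proof}

\begin{corollary}
Step-counter strategies suffice uniformly for $\MPsup_{\ge0}$ and $\TPsup_{=+\infty}$ over finitely branching arenas.
\end{corollary}

\begin{proof}
Both objectives are prefix-independent.
Both are intersections of the open sets
\[
O_k=\{w\mid \TP(w_{\le j})\ge\theta_k(j)\text{ for some } j\ge k\},
\]
with $\theta_k(j)=-j/k$ and $\theta_k(j)=k$ respectively.
Take two finite words of equal length.
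If one has a prefix witnessing the condition of $O_k$, it is above the other for $\preceq_{O_k}$.
If neither has, a word of larger total payoff is above the other.
So $O_k$ is step-monotonic and Theorem~\ref{thm:sc} applies.
\end{proof}

\section{Non-prefix-independent objectives}\label{sec:tp}

For $\TPsup_{\ge0}$, we keep two shadows for each vertex and step.
One is the poorest history that has met the target of the current block, and the other is the poorest that has not.

\begin{theorem}\label{thm:bit}
Step-counter + 1-bit strategies suffice for $\TPsup_{\ge0}$ over finitely branching arenas.
\end{theorem}

\begin{proof}
Let $\tau$ win from $v_0$.

\emph{Deadlines.}
Given $n_{k-1}$, call a history a \emph{$k$-hit} if its length exceeds $n_{k-1}$ and its total payoff is at least $-1/k$.
Every $\tau$-play has a prefix that is a $k$-hit.
By Lemma~\ref{lem:deadline}, there is $n_k>n_{k-1}$ such that every $\tau$-history of length $n_k$ has such a prefix.

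\emph{The strategy.}
For a $\tau$-history $g$ with $|g|$ in block $k$, let $b(g)=1$ if some prefix of $g$ is a $k$-hit, and $b(g)=0$ otherwise.
For each type, choose a representative of least total payoff.
Let $\sigma$ be given by Lemma~\ref{lem:shadow}, with $K=2$.

Fix a $\sigma$-play $\rho$, and let $d_n=\TP(h_n)-\TP(g_n)$ be its \emph{surplus} over the shadow.
Then $d_0=0$, and by the choice of representatives,
\begin{equation}\label{eq:surplus}
d_n\;\ge\;\TP(h_n)-\TP(g_{n-1}e_n)\;=\;d_{n-1}.
\end{equation}

In block $k$, take the first $n$ with $b(g_n)=1$; it exists because $b(g_{n_k})=1$.
The history $g_{n-1}e_n$ has the same label as $g_n$, so one of its prefixes is a $k$-hit.
No prefix of $g_{n-1}$ is a $k$-hit, since either $n-1=n_{k-1}$ or $b(g_{n-1})=0$.
So $g_{n-1}e_n$ is itself a $k$-hit, and \eqref{eq:surplus} gives $\TP(h_n)\ge d_{n-1}-1/k$.
There is such an $n$ in every block and the surplus never decreases, so
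\begin{equation}\label{eq:limsup}
\TPsup(\rho)\;\ge\;\sup_n d_n\;\ge\;0. \qedhere
\end{equation}
\end{proof}

\paragraph{A strict threshold.}
Inequality~\eqref{eq:limsup} shows that any positive surplus wins even the strict objective $\TPsup_{>0}$.
For plays with no surplus, we use the following result.

\begin{theorem}[{Gr\"adel and Walukiewicz~\cite[Section~3]{GW06}}]\label{thm:gw}
Consider a two-player game on a directed graph of any size, without dead ends, whose vertices carry priorities in $\N$.
If a player can ensure from a given vertex that some priority occurs infinitely often, then she can do so with a strategy that depends only on the current vertex.
\end{theorem}

\begin{theorem}\label{thm:strict}
Step-counter + 1-bit strategies suffice for $\TPsup_{>0}$ over finitely branching arenas with arbitrary rational weights.
\end{theorem}

\begin{proof}
Suppose that Player~1 can win from $v_0$.
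Form the game on $V\times\N\times\Q$ in which $(v,n,x)$ belongs to the owner of $v$, and has a move to $(v',n+1,x+c)$ for each edge $(v,c,v')$.
Its plays from $(v_0,0,0)$ correspond bijectively to the original plays from $v_0$.
Give $(v,n,x)$ priority $\lceil1/x\rceil$ if $x>0$, and priority $n$ otherwise.
The second case produces each priority at most once along a play.
Hence some priority occurs infinitely often exactly when, for some $q\ge1$, we have $x\ge1/q$ infinitely often, that is, when $\TPsup>0$.
By Theorem~\ref{thm:gw}, Player~1 has a strategy $\tau$, winning for $\TPsup_{>0}$ from $v_0$, such that $\tau(h)$ depends only on $\last(h)$, $|h|$ and $\TP(h)$.

This $\tau$ also wins for $\TPsup_{\ge0}$.
Build $\sigma$ from it as in Theorem~\ref{thm:bit}, and take a $\sigma$-play $\rho$.
If some $d_n$ is positive, then $\TPsup(\rho)>0$ by~\eqref{eq:limsup}.
Otherwise, for every $n$, the histories $h_n$ and $g_n$ have the same last vertex, length and total payoff.
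At each turn of Player~1 we then have $e_{n+1}=\tau(g_n)=\tau(h_n)$.
So $\rho$ is a $\tau$-play, and again $\TPsup(\rho)>0$.
\end{proof}

Theorems~\ref{thm:bit} and~\ref{thm:strict} are tight, since for both objectives neither finite memory alone nor a step counter alone suffices~\cite[Lemmas~4 and~5]{BIPTV}.

\section{Conclusion}

The upper bounds of~\cite{BIPTV} come down to choosing deadlines and representatives in the tree of one winning strategy, and the lower bound to counting classes of histories that the memory eventually confuses.
Four objectives on the third Borel level were left open in~\cite{BIPTV}.
Theorem~\ref{thm:strict} settles $\TPsup_{>0}$, and Casares, Ohlmann and Vandenhove~\cite{COV} showed that $\TPinf_{=+\infty}$ needs no memory over integer weights.
We have not addressed $\MPsup_{>0}$ or $\MPinf_{\ge0}$.

\end{document}
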